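\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Rm}{\mathbb{R}}
\newcommand{\Zm}{\mathbb{Z}}
\def\lto{\longrightarrow}
\def\leq{\leqslant}
\def\geq{\geqslant}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{quest}{Question}

\numberwithin{equation}{section}

\begin{document}

\title[Complete Cauchy hypersurfaces]{Complete Cauchy hypersurfaces of geodesically complete spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that a geodesically complete, globally hyperbolic spacetime need not contain a complete Cauchy hypersurface. There are counterexamples with every non-compact spatial topology in each dimension at least three, and there are none in dimension two. We also characterize the spacetimes which contain a complete Cauchy hypersurface, and prove that they are foliated by such hypersurfaces.
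\end{abstract}

\maketitle

\section{Introduction}
We begin with some terminology, for which we refer to \cite{BEE,BS}.
A {\it spacetime} $(M,g)$ is a smooth connected time oriented Lorentzian manifold.
A {\it slice} is a smooth spacelike Cauchy hypersurface; each inextensible causal curve meets it exactly once.
A spacetime is {\it globally hyperbolic} if and only if it contains a slice \cite{besa03}, and its slices are then all diffeomorphic.
We write $J(K):=J^+(K)\cup J^-(K)$ for the union of the causal future and past of $K$. If $K$ is compact and $H$ is a slice, then $J(K)\cap H$ and $J^-(K)\cap J^+(H)$ are compact.
A set is {\it acausal} if no nontrivial causal curve has both endpoints in it.

A curve defined on $[0,T[$ is {\it divergent} if it eventually leaves each compact set. A spacelike hypersurface is {\it complete} if the Riemannian metric induced by $g$ is complete, that is, if its divergent curves have infinite length.

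A smooth function $\tau$ is {\it causal} if $d\tau\cdot v\geq 0$ for all future causal vectors $v$, and {\it temporal} if this inequality is strict. A temporal function is {\it Cauchy} if it maps each inextensible causal curve onto $\Rm$, in which case its levels are slices. Following Bernard and Suhr \cite{BS}, we call $\tau$ {\it $h$-uniform}, for a Riemannian metric $h$, if $d\tau\cdot v\geq |v|_h$ for all future causal $v$. When $h$ is complete, such a function is Cauchy.

Finally, let $\gamma:[0,T[\lto M$ be a $C^1$ curve, and let $v$ be the vector of components of $\dot\gamma$ in a parallel orthonormal frame. The spacetime is {\it b-complete} if $\gamma$ has a limit at $T$ whenever the Euclidean norm of $v$ is integrable, see \cite{Sch} and \cite[Section 8.1]{HE}. This implies that all geodesics, of any causal character, are complete.

The present paper answers the following question.

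\begin{quest}
Does every geodesically complete, globally hyperbolic spacetime contain a complete slice?
\end{quest}

In other words, can a predictable spacetime without singularities always be described by complete initial data? The existence of a complete slice is a common hypothesis, see for example \cite{CFS}, and its relation to global hyperbolicity has mostly been studied for a foliation given in advance. A product $-dt^2+k$ is globally hyperbolic if and only if $k$ is complete \cite[Proposition 5.3]{Kay}, and this extends to foliations with uniform bounds on the lapse, the shift and the spatial metrics \cite{CC,Co}. Finster, Much and Papadopoulos \cite{FMP} raised the problem of what remains true in general. S\'anchez \cite[Section 6]{Sa} showed that, for a metric $-dt^2+g_t$, completeness of the metrics $g_t$ is neither necessary nor sufficient for $t$ to be Cauchy.

The incompleteness of one foliation does not decide the Question, since even the Minkowski plane has incomplete slices. There is no obstruction of a purely causal nature either, since a conformal change makes any given slice complete \cite{NO}; see also \cite{BG} for a characterization of global hyperbolicity by the completeness of a conformally invariant distance. If only causal geodesics are required to be complete, counterexamples are easy. Take
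\begin{equation}\label{eq-easy}
-N(x)^2dt^2+dx^2 \quad\text{on}\quad \Rm\,\times\,]-1,1[,
\end{equation}
where the integrals of $N$ and of $1/N$ diverge at both ends. The function $t$ is Cauchy, causal geodesics are complete because $N|\dot x|$ is bounded along them, and spacelike curves have length at most $2$. But here the slices $\{t=c\}$ are themselves incomplete geodesics. To our knowledge, the Question had not been answered in any dimension. Our main result is:

\begin{thm}\label{thm-no}
Let $S$ be a connected non-compact manifold of dimension $n\geq 2$. There exists a Lorentzian metric on $\Rm\times S$ such that:
\begin{itemize}
\item The first coordinate $t$ is a Cauchy temporal function, and $\partial_t$ is a timelike Killing field.
\item The metric is b-complete, hence geodesically complete.
\item No immersed spacelike hypersurface is complete. In particular, no slice is complete.
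\end{itemize}
\end{thm}

This is proved in Section \ref{sec-no}, after some preparation in Section \ref{sec-stat}. Analyticity and curvature bounds do not change the answer, as an explicit formula shows in Section \ref{sec-ex}:

\begin{thm}\label{thm-ex}
For $S=\Rm^n$, $n\geq 2$, the metric of Theorem \ref{thm-no} can be chosen real analytic, and such that the curvature tensor and each of its covariant derivatives are bounded in the orthonormal frames whose first vector is proportional to $\partial_t$. For $n=2$, we can moreover require that the diameters of all slices be bounded by the same constant.
\end{thm}

In the positive direction, we prove in Section \ref{sec-one} that a complete slice can be assembled from pieces of incomplete ones.

\begin{thm}\label{thm-crit}
A globally hyperbolic spacetime contains a complete slice if and only if there exists $c>0$ with the following property: for each compact set $K$, there is a slice $H$ in which all divergent curves issued from $J(K)\cap H$ have length at least $c$.
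\end{thm}

Two consequences are derived in Section \ref{sec-cor}.

\begin{cor}\label{cor-two}
A globally hyperbolic spacetime of dimension two whose spacelike geodesics are complete contains a complete slice.
\end{cor}

\begin{cor}\label{cor-kill}
A globally hyperbolic spacetime which carries a complete conformal Killing field $X$ with $g(X,X)\leq -1$ contains a complete slice.
\end{cor}

Theorem \ref{thm-no} and Corollary \ref{cor-two} settle the Question for each spatial topology: {\it the answer is positive for spacetimes with slices diffeomorphic to $S$ if and only if $S$ is compact or has dimension one.} Corollary \ref{cor-kill} shows that the norm of $\partial_t$ cannot be bounded away from zero in Theorem \ref{thm-no}. We impose no field equation or energy condition, and we do not know the answer for vacuum spacetimes.

Our last result, proved in Section \ref{sec-fol}, says that it is equivalent to ask for one complete slice or for a foliation.

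\begin{thm}\label{thm-fol}
Let $H$ be a complete slice, and let $h$ be a Riemannian metric on $M$. Then $H$ is the zero level of an $h$-uniform Cauchy temporal function all of whose levels are complete.
\end{thm}

The method comes from \cite[Section 5]{BS}. In order to make an auxiliary Riemannian metric complete, Bernard and Suhr build a hypersurface which oscillates between two levels of a temporal function. The metric is then left uncontrolled on a sequence of bounded sets, and completeness holds because each passage from one of these sets to another has a definite cost. Theorem \ref{thm-crit} follows from a version of their induction in which the hypersurface visits infinitely many slices. In the counterexamples, it is the norm of the Killing field which oscillates, so that geodesic completeness is ensured on one family of shells and global hyperbolicity on another. Between them, these two conditions leave room for a chain of almost null loops, along which every slice has a short path to infinity.

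\section{Stationary metrics}\label{sec-stat}

In this section $(S,k)$ is a connected complete Riemannian manifold of dimension $n\geq 2$. We are given a smooth function $r:S\lto [1,\infty[$ and a smooth one-form $\theta$ on $S$ such that
\begin{equation}\label{eq-hyp}
|dr|\leq 1,\qquad |\theta|\leq 1-r^{-6}/6,\qquad \sup |d\theta|<\infty ,
\end{equation}
the norms being those of $k$. On $M=\Rm\times S$, we set
\begin{equation}\label{eq-g}
N:=r^{-6\sin^2(\log r)},\qquad e^0:=N\,dt+\theta,\qquad g:=-e^0\otimes e^0+k .
\end{equation}
This is a Lorentzian metric. We time orient it by the Killing field $X=\partial_t$, which satisfies $g(X,X)=-N^2$. Note that
\begin{equation}\label{eq-log}
|d\log N|\leq 6\,\frac{1+\log r}{r}\leq 6,
\end{equation}
and that
\begin{equation}\label{eq-de}
de^0=d\log N\wedge (e^0-\theta)+d\theta .
\end{equation}
We also use the function $B:=r^{-6}/N=r^{-6\cos^2(\log r)}$. Although the product $NB$ decays fast, we have:

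\begin{lem}\label{lem-both}
The metrics $N^2k$ and $B^2k$ are both complete.
\end{lem}

\begin{proof}
We have $N\geq 1/r$ when $\sin^2(\log r)\leq 1/6$. These values of $r$ form a set of infinite measure for $dr/r$, hence $\int_1^\infty N\,dr=\infty$. Since $|dr|\leq 1$, the function $r$ is bounded on each curve of finite $N^2k$-length. Then $N$ is bounded away from zero on this curve, which thus has finite $k$-length and converges. The proof for $B$ is the same, with the cosine in place of the sine.
\end{proof}

The first consequence is an instance of the description of stationary causality by Randers metrics, see \cite{CJS}.

\begin{lem}\label{lem-cauchy}
The function $t$ is a Cauchy temporal function.
\end{lem}

\begin{proof}
A future causal vector $(a,v)\in \Rm\times TS$ satisfies $Na+\theta\cdot v\geq |v|$. Hence $a>0$ and
$$
a\geq \frac{1-|\theta|}{N}\,|v|\geq \frac{B}{6}\,|v|.
$$
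If $t$ is bounded at one end of a causal curve, then the projection of this end to $S$ has finite $B^2k$-length. Both components of the curve converge, and the curve is extensible.
\end{proof}

\begin{prop}\label{prop-b}
The metric $g$ is b-complete.
\end{prop}

\begin{proof}
We use the Riemannian metric $W:=e^0\otimes e^0+k$ on $M$. The form $X^\flat=g(X,\cdot)$ is equal to $-Ne^0$. By \eqref{eq-hyp}, \eqref{eq-log} and \eqref{eq-de}, there is a constant $C$ such that
$$|dX^\flat|_W\leq CN.$$

Let $\gamma:[0,T[\lto M$ be a $C^1$ curve, and let $(E_0,\ldots,E_n)$ be a parallel orthonormal frame along $\gamma$, with $E_0$ future timelike. We view the frame as a linear map $L$ from the Euclidean space $\Rm^{n+1}$ to $(T_\gamma M,W)$. We write $\dot\gamma=Lv$ and assume that $|v|$ is integrable. Let $p\in\Rm^{n+1}$ have components $g(X,E_i)$.

Define $\chi\geq 0$ by $g(X,E_0)=-N\cosh\chi$. The frame is the image of a $W$-orthonormal frame by the boost which sends $X/N$ to $E_0$. This boost is $W$-symmetric, with eigenvalues $e^\chi,1,\ldots,1,e^{-\chi}$, and these numbers are therefore the singular values of $L$. As only one of them exceeds $1$, we have, for all $w\in\Rm^{n+1}$,
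$$
|Lv|_W\leq e^\chi|v|,\qquad |Lv\wedge Lw|_W\leq e^\chi|v||w| .
$$
Moreover $Ne^\chi\leq 2N\cosh\chi\leq 2|p|$. Since $X$ is a Killing field,
$$
|\dot p\cdot w|=|g(\nabla_{\dot\gamma}X,Lw)|=\tfrac12\,|dX^\flat(Lv,Lw)|\leq C|p||v||w| .
$$
So $|\dot p|\leq C|p||v|$, and $p$ is bounded by Gronwall's inequality. It follows that $N|\dot\gamma|_W\leq 2|p||v|$ is integrable. By Lemma \ref{lem-both}, the projection of $\gamma$ to $S$ converges. Then $N$ is bounded away from zero along $\gamma$, and $dt\cdot\dot\gamma=(e^0-\theta)\cdot\dot\gamma/N$ is integrable. The curve $\gamma$ thus has a limit.
\end{proof}

We now turn to spacelike hypersurfaces. The point of the next estimate is that it does not depend on the function $f$.

\begin{lem}\label{lem-loop}
Let $c$ be a smooth closed curve of length $\ell$ in $(S,k)$, parametrized by arclength. Assume that $r$ varies by at most $2$ on $c$, and that $\theta\cdot\dot c\geq 1-\delta$. Then each closed spacelike curve of the form $s\mapsto (f(s),c(s))$ has $g$-length at most $2e^6\ell\sqrt\delta$.
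\end{lem}

\begin{proof}
Set $w:=N\dot f+\theta\cdot\dot c$. We have $|w|<1$, and the length to be estimated is $\int\sqrt{1-w^2}\,ds\leq\int\sqrt{2(1-w)}\,ds$. Because $f$ is periodic,
$$
\int_0^\ell\frac{1-w}{N}\,ds=\int_0^\ell\frac{1-\theta\cdot\dot c}{N}\,ds\leq\frac{\ell\delta}{\min_cN}.
$$
The Cauchy--Schwarz inequality and \eqref{eq-log} give
$$
\Big(\int_0^\ell\sqrt{2(1-w)}\,ds\Big)^2\leq 2\int_0^\ell N\,ds\int_0^\ell\frac{1-w}{N}\,ds
\leq 2\ell^2\delta\,\frac{\max_cN}{\min_cN}\leq 2e^{12}\ell^2\delta .
$$
\end{proof}

The last lemma is a standard observation.

\begin{lem}\label{lem-cover}
If $\Sigma$ is a connected complete immersed spacelike hypersurface, then the projection $\pi:\Sigma\lto S$ is a covering map.
\end{lem}

\begin{proof}
By \eqref{eq-g}, the induced metric is bounded above by $\pi^*k$. Hence $\pi^*k$ is a complete Riemannian metric, for which $\pi$ is a local isometry.
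\end{proof}

\section{Spacetimes without complete spacelike hypersurfaces}\label{sec-no}

We prove Theorem \ref{thm-no}. In the plane with coordinates $(x,y)$, let $c_j$, $j\in\Zm$, be the unit circle centered at $(2j,0)$, parametrized by arclength. It is oriented counterclockwise for even $j$ and clockwise for odd $j$. Consecutive circles touch, and have the same velocity at the point of contact.

\begin{lem}\label{lem-gear}
There is a constant $C$ such that, for each $\delta>0$, there exists a smooth one-form $\alpha_\delta$ on $\Rm^2$, supported in $\{|y|\leq 3\}$, with
$$
|\alpha_\delta|\leq 1,\qquad |d\alpha_\delta|\leq C,\qquad \alpha_\delta\cdot\dot c_j\geq 1-\delta\quad\text{for all } j .
$$
\end{lem}

We postpone the proof of this lemma to the end of the section.

\begin{proof}[Proof of Theorem \ref{thm-no}]
The manifold $S$ contains a properly embedded half line. Thickening it, we obtain a closed subset $T_0$ of $S$ with coordinates $(x,y,w)\in\Rm\times\Rm\times\Rm^{n-2}$, where we use the notation
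$$
T_i:=\{x\geq i,\ |(y,w)|\leq 7-i\},\qquad i=0,1,2,3 .
$$
For $i=1,2$, let $\psi_i:S\lto[0,1]$ be a smooth function supported in $T_i$ and equal to $1$ on $T_{i+1}$. Given any smooth proper function $r_0:S\lto[1,\infty[$ and any Riemannian metric $k_0$, we set
$$
r:=\psi_1x+(1-\psi_1)r_0,\qquad
k:=\psi_2\,(dx^2+dy^2+dw^2)+(1-\psi_2)(k_0+dr\otimes dr).
$$
The function $r\geq 1$ is proper, and equal to $x$ on $T_2$. So $k\geq dr\otimes dr$, which implies that $|dr|\leq 1$ and that $k$ is complete. On $T_3$, the metric $k$ is Euclidean.

Let $\beta\geq 0$ be a smooth function supported in $]-2,2[$ such that $\sum_{j\in\Zm}\beta(x-2j)=1$. Let $\kappa:\Rm^{n-2}\lto[0,1]$ be a smooth function supported in the unit ball, with $\kappa(0)=1$. The form
$$
\theta:=(1-x^{-6})\,\kappa(w)\sum_{j\geq 3}\beta(x-2j)\,\alpha_{j^{-6}}
$$
is supported in the interior of $T_3$, and we extend it by zero. At most two terms of the sum are nonzero at each point, and \eqref{eq-hyp} holds. By Lemma \ref{lem-cauchy} and Proposition \ref{prop-b}, the metric \eqref{eq-g} has the first two properties of the theorem.

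We place the circles $c_j$, $j\geq 4$, in $T_3\cap\{w=0\}$. On $c_j$, only the indices $j-1$, $j$, $j+1$ contribute to the sum, and their coefficients add up to $1$. Hence
$$
\theta\cdot\dot c_j\geq 1-2(j-1)^{-6}.
$$
Suppose that there is a complete immersed spacelike hypersurface $\Sigma$, which we can take connected. Since $T_3$ is simply connected, the covering $\Sigma\lto S$ of Lemma \ref{lem-cover} has a section above $T_3$. This section lifts the circles $c_j$ to closed curves of $\Sigma$, each of which meets the next one. By Lemma \ref{lem-loop}, their lengths are $O(j^{-3})$. Following one half of each of them, we obtain a curve of finite length in $\Sigma$. It is divergent because its projection is, and this is a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-gear}]
Let $\phi$ be a smooth function supported in $]1/2,2[$, with $0\leq\rho\phi(\rho)\leq 1$ and $\phi(1)=1$. On the strip $|x-2j|<1$, we define
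$$
\alpha:=(-1)^j\phi(\rho_j)\big((x-2j)\,dy-y\,dx\big),\qquad \rho_j:=|(x-2j,y)| .
$$
This form is $4$-periodic in $x$, it satisfies $|\alpha|\leq 1$, and $\alpha\cdot\dot c_j=1$. Its two one-sided limits on the line $x=2j+1$ are
$$
(-1)^j\phi\big(\sqrt{1+y^2}\big)\,(dy\mp y\,dx).
$$
The coefficient of $dy$ does not jump, so the distribution $d\alpha$ is a bounded two-form. The two limits coincide at $y=0$, so $\alpha$ is continuous at every point of the circles.

Let $\alpha_\delta$ be the convolution of $\alpha$ with a smooth probability density supported in a small disc around the origin. Then $|\alpha_\delta|\leq 1$ and $|d\alpha_\delta|\leq\|d\alpha\|_\infty$. As the disc shrinks, these convolutions converge to $\alpha$ uniformly on the circles, which gives the last inequality.
\end{proof}

\section{An analytic example with bounded curvature}\label{sec-ex}

We prove Theorem \ref{thm-ex}. The loops are now concentric circles, together with closed curves which oscillate between two consecutive circles and almost touch both.

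Let $k$ be the Euclidean metric of $S=\Rm^2\times\Rm^{n-2}$, and let $(x,y)$ be the first two coordinates. We define $g$ by \eqref{eq-g}, with $r:=\sqrt{1+x^2+y^2}$ and
$$
Y:=x\partial_y-y\partial_x+\frac{x\sin(\pi r)}{r^{3/2}}\,(x\partial_x+y\partial_y),\qquad
\theta:=\frac{k(Y,\cdot)}{\sqrt{|Y|^2+r^{-4}}}\, .
$$
This metric is real analytic. We have $r^2-1\leq|Y|^2\leq 2r^2$ and $1-|\theta|^2=1/(1+r^4|Y|^2)$, hence
\begin{equation}\label{eq-theta}
1-|\theta|\geq r^{-6}/6\quad\text{everywhere},\qquad 1-|\theta|\leq 2r^{-6}\quad\text{for } r\geq 2 .
\end{equation}
Each partial derivative of positive order of $Y/r$ is $O(r^{-1/2})$. Since $|Y/r|^2+r^{-6}$ stays between two positive constants, the same holds for $\theta$. It also holds for $\log N$. In particular \eqref{eq-hyp} is satisfied, so $t$ is Cauchy and $g$ is b-complete.

Consider the orthonormal coframe formed by $e^0$ and the differentials of the coordinates of $S$. By \eqref{eq-de}, its structure functions do not depend on $t$, and they are $O(r^{-1/2})$, as is each of their partial derivatives. On functions which do not depend on $t$, the vectors of the dual frame act as zero and as the partial derivatives of $S$. The components of the curvature tensor and of its covariant derivatives are thus polynomials in the structure functions and their partial derivatives, and they are bounded. The other frames of the statement differ from this one by elements of the compact group $O(1)\times O(n)$.

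We now work in the plane $P:=\Rm^2\times\{0\}$.

\begin{lem}\label{lem-orbits}
Let $j\geq 2$ be an integer. The circle $\{r=j\}$ is an orbit of $Y$. Each orbit of $Y$ in $\{j\leq r\leq j+1\}$ is closed, has length at most $9(j+1)$, and passes within distance $2e^{-\sqrt j}$ of one of the two boundary circles. One of these orbits passes within this distance of both.
\end{lem}

\begin{proof}
If $\varphi$ is the polar angle, the orbits solve
$$
\dot\varphi=1,\qquad \dot r=\mu(r)\sin(\pi r)\cos\varphi,\qquad \mu(r):=(r^2-1)^{3/2}r^{-5/2}.
$$
They are therefore given by $r=R(\sin\varphi)$, where $R'=\mu(R)\sin(\pi R)$. The integers are constant solutions of this last equation. All the orbits have period $2\pi$, and the bound on the length follows from $|Y|\leq\sqrt2\,r$.

For a solution with $j<R<j+1$, we set $\xi:=\log\tan(\pi(R-j)/2)$. Then $\xi'=(-1)^j\pi\mu(R)$. Since $\mu(r)\geq\sqrt r/2$ for $r\geq 2$, the function $\xi$ is monotone and $|\xi'|\geq\sqrt j$. So $\xi$ takes on $[-1,1]$ a value $\leq-\sqrt j$ or a value $\geq\sqrt j$, and both if $\xi(0)=0$. In the first case $R-j\leq e^{-\sqrt j}$, and in the second case $j+1-R\leq e^{-\sqrt j}$. It remains to note that, in $\{r\geq 2\}$, the length of a radial segment is at most twice the variation of $r$.
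\end{proof}

Let $f:P\lto\Rm$ be any smooth function whose graph is spacelike, and let $g_f\leq k$ be the metric that this graph induces on $P$. Along the orbits of $Y$, parametrized by arclength, we have $\theta\cdot\dot c=|\theta|$. By \eqref{eq-theta} and Lemma \ref{lem-loop}, the orbits in $\{j\leq r\leq j+1\}$, $j\geq 2$, have $g_f$-length at most $Cj^{-2}$, where $C$ does not depend on $f$ or $j$. By Lemma \ref{lem-orbits}, any two points of this annulus are joined, inside the annulus, by a curve made of at most five arcs of orbits and four short radial segments. Its $g_f$-length is at most
$$
\ell_j:=5Cj^{-2}+8e^{-\sqrt j}.
$$
The series $\sum\ell_j$ converges. As a consequence, $(P,g_f)$ contains a divergent curve of finite length, and its diameter is at most $4+2\sum_{j\geq 2}\ell_j$.

By Lemma \ref{lem-cover}, a complete immersed spacelike hypersurface would have a section above $P$, hence a divergent curve of finite length. So there is no such hypersurface. If $n=2$, each slice meets each orbit of $\partial_t$ once and transversally, so it is a graph above $P$, and the bound on the diameter applies. Theorem \ref{thm-ex} follows.

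\section{One complete slice}\label{sec-one}

From now on, $(M,g)$ is an arbitrary globally hyperbolic spacetime. We will use the following extension result. It is due to Bernal and S\'anchez \cite[Theorem 1.1]{besa06} for compact hypersurfaces with boundary. The present form is \cite[Proposition 3.5]{BS}, with the acausality assumption used in its proof.

\begin{prop}\label{prop-ext}
Each compact acausal subset of a spacelike hypersurface is contained in a slice.
\end{prop}

It applies to $A\cup C$ when $A$ and $C$ are compact subsets of two slices and $A\cap J(C)=\emptyset$. Indeed this union is acausal, and small neighborhoods of $A$ and $C$ in their slices form a spacelike hypersurface.

\begin{proof}[Proof of Theorem \ref{thm-crit}]
The condition is clearly necessary. To prove that it is sufficient, we adapt the induction of \cite[Lemma 5.3]{BS}. Let $K_m$, $m\geq 0$, be an increasing sequence of nonempty compact sets whose interiors cover $M$. We build slices $H_m$ and an increasing sequence of compact sets $C_m\subset H_m$, starting from any slice $H_0$ and from $C_0:=J(K_0)\cap H_0$.

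Given $C_{m-1}$, let $G_m$ be the slice which the hypothesis associates to $K=C_{m-1}$. Let $d_m:G_m\lto[0,\infty[$ be the distance, in $G_m$, to the compact set $Z_m:=J(C_{m-1})\cap G_m$. The unit speed geodesics of $G_m$ issued from $Z_m$ are defined on $[0,c[$, since an inextensible geodesic of finite length is divergent. As in the Hopf--Rinow theorem, each point with $d_m<c$ is then reached from $Z_m$ by a minimizing geodesic, so that $\{d_m\leq c/2\}$ is compact. The compact set
$$
A_m:=\{c/4\leq d_m\leq c/2\}\subset G_m
$$
is disjoint from $J(C_{m-1})$. Proposition \ref{prop-ext} gives a slice $H_m$ containing $A_m\cup C_{m-1}$, and we set
$$
C_m:=C_{m-1}\cup A_m\cup\big(J(K_m)\cap H_m\big).
$$

We claim that $H:=\bigcup_mC_m$ is a slice. It is acausal, as an increasing union of acausal sets. An inextensible causal curve which meets $K_m$ crosses $H_m$ at a point of $C_m$. So each inextensible causal curve meets $H$ exactly once. Applying this to a curve through a given point of $H\cap K_m$, we see that this point belongs to $C_m$. Hence $H\cap K_m=H_m\cap K_m$ for each $m$, and $H$ is a smooth spacelike hypersurface.

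Let $\gamma$ be a divergent curve in $H$. For all large $m$, it starts in $C_{m-1}$. The orbits of a timelike vector field define a diffeomorphism $\Phi_m:H\lto G_m$, which fixes each point of $A_m$ and sends $C_{m-1}$ into $Z_m$. The function $d_m\circ\Phi_m\circ\gamma$ starts from $0$ and eventually exceeds $c/2$. There is thus an interval on which it goes from $c/4$ to $c/2$ while staying between these values. On this interval $\Phi_m\circ\gamma$ is contained in $A_m$, hence equal to $\gamma$. So $\gamma$ has an arc of length at least $c/4$ in $A_m$. The sets $A_m$ are pairwise disjoint, and $\gamma$ has infinite length.
\end{proof}

\section{Surfaces and conformal Killing fields}\label{sec-cor}

We verify the condition of Theorem \ref{thm-crit} in two situations. In both, we fix a slice $H$, which we can assume to be non-compact, and a compact set $K\subset M$.

\begin{proof}[Proof of Corollary \ref{cor-two}]
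We identify $H$ with $\Rm$. The surface $M$ is diffeomorphic to a plane, so it has two foliations by null curves. Each leaf crosses $H$ once and transversally. Projecting along the leaves, we get two submersions $u,v:M\lto\Rm$ which are the identity on $H$. We have $g=\lambda\,du\,dv$, where $\lambda$ does not vanish. It is positive on $H$, hence everywhere. Along a spacelike curve, $u$ and $v$ are therefore strictly monotone in the same direction. Along a causal curve, they are monotone in opposite directions, so that
\begin{equation}\label{eq-uv}
\big(u(p)-u(q)\big)\big(v(p)-v(q)\big)\leq 0\qquad\text{if } p\in J(q).
\end{equation}

Choose $R$ such that $|u|,|v|<R$ on $K$. Let $\sigma_+$ and $\sigma_-$ be the geodesic segments of length $1$ which start at the points $R$ and $-R$ of $H$, tangentially to $H$, and in the direction opposite to $[-R,R]$. We have $u,v\geq R$ on $\sigma_+$ and $u,v\leq-R$ on $\sigma_-$. These segments are embedded, and their union is acausal by \eqref{eq-uv}. By Proposition \ref{prop-ext}, it is contained in a slice $G$.

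This slice is a line along which $u$ and $v$ increase together. By \eqref{eq-uv}, the set $J(K)$ meets neither $\{u,v\geq R\}$ nor $\{u,v\leq-R\}$, so $J(K)\cap G$ lies between $\sigma_-$ and $\sigma_+$. A divergent curve of $G$ issued from this set runs through one of the two segments. The condition holds with $c=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-kill}]
The flow of $X$ identifies $M$ with $\Rm\times H$, in such a way that $X=\partial_t$ and $H=\{t=0\}$. It preserves the metric $g/|g(X,X)|$, hence
$$
g=|g(X,X)|\,\big(-(dt+\omega)^2+k\big),
$$
where $\omega$ is a one-form and $k$ a Riemannian metric on $H$. Each slice is the graph of a function $f$ with $(\omega+df)^2\leq k$. The flow maps slices to slices, so that $t-f$ is a Cauchy temporal function. This applies in particular to $f=0$.

Let $Z:=J(K)\cap H$. Let $D\subset H$ be a compact set whose interior contains the projection of $J(Z)\cap\{t=1\}$, and thus contains $Z$. By Proposition \ref{prop-ext}, there is a slice containing $Z$ and $\{1\}\times\partial D$. It is the graph of a function $f$ equal to $0$ on $Z$ and to $1$ on $\partial D$.

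The function $t-f/2$ is the average of two Cauchy temporal functions, so the graph $G$ of $f/2$ is a slice. Each inextensible causal curve through $K$ meets $Z\subset G$, hence $J(K)\cap G=Z$. The identity
$$
(\omega+df/2)^2+(df/2)^2=\tfrac12\,\omega^2+\tfrac12\,(\omega+df)^2
$$
and the bound $|g(X,X)|\geq 1$ show that the metric induced on $G$ is at least $(df/2)^2$. A divergent curve issued from $Z$ passes above $\partial D$, so its length is at least $1/2$.
\end{proof}

\section{Temporal functions with complete levels}\label{sec-fol}

We prove Theorem \ref{thm-fol}. We first foliate a thin neighborhood of $H$ by complete hypersurfaces, and then modify each leaf on a compact set so as to fill $M$.

Enlarging $h$, we assume that it is complete. By \cite[Theorem 1]{BS}, there exists an $h$-uniform temporal function $z$ which vanishes on $H$. Its gradient lines give a splitting
$$
M=\Rm\times H,\qquad g=-\Lambda\,dz^2+g_z ,
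$$
in which $g_0$ is complete. Let $\epsilon:H\lto\,]0,1/2]$ be a continuous function such that $g_z\geq g_0/2$ and $\Lambda\epsilon^2\leq 1/8$ at the points $(z,y)$ with $|z|\leq\epsilon(y)$. As in the proof of \cite[Proposition 3.1]{BS}, we choose a smooth function $F>0$ on $H$ with $F+|dF|_{g_0}\leq\epsilon$. A combination of the elements of a partition of unity, with small enough positive coefficients, has this property. We set
$$
\Omega:=\{|z|<F(y)\},\qquad u:=\tan\Big(\frac{\pi z}{2F(y)}\Big):\Omega\lto\Rm .
$$
A future causal vector $(a,w)$ at a point of $\Omega$ satisfies $|w|_{g_0}^2\leq 2\Lambda a^2$, hence $|dF\cdot w|\leq a/2$, and
$$
d(z/F)\cdot(a,w)=\frac1F\Big(a-\frac zF\,dF\cdot w\Big)\geq\frac a{2F}\geq a\geq|(a,w)|_h .
$$
So $u$ is $h$-uniform on $\Omega$. Its levels are the graphs $z=sF(y)$, $|s|<1$. They are complete, because their induced metric $g_z-\Lambda s^2dF^2$ is at least $3g_0/8$.

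\begin{lem}\label{lem-proper}
There exists an $h$-uniform temporal function $\sigma$ on $M$ whose restriction to $\{z\geq 0\}$ is proper and takes values in $[2,\infty[$.
\end{lem}

\begin{proof}
Let $K_m$ be an exhaustion of $M$ by compact sets, such that the interior $\mathring K_{m+1}$ contains both $K_m$ and $J^-(K_m)\cap\{z\geq 0\}$. By \cite[Lemma 2.3]{BS}, each closed past set is the zero set of a smooth nonnegative causal function. Let $v_m$ be such a function for $J^-(K_m)$. After multiplication by a constant, we have $v_m\geq m$ on the compact set $(K_{m+2}\setminus\mathring K_{m+1})\cap\{z\geq 0\}$. The locally finite sum $\sigma:=2+z+\sum_mv_m$ has the required properties.
\end{proof}

Let $\eta$ be a smooth convex function on $\Rm$, equal to the absolute value outside of $]-1,1[$, and set $\nu(p,q):=(p+q-\eta(p-q))/2$. We have $\min(p,q)-1/2\leq\nu(p,q)\leq\min(p,q)$, with equality on the right when $|p-q|\geq 1$. The two partial derivatives of $\nu$ are nonnegative and their sum is $1$. On $\{z\geq 0\}$, we define
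$$
\tau:=\nu(u,\sigma)\quad\text{in }\Omega,\qquad \tau:=\sigma\quad\text{outside of }\Omega .
$$
This function is smooth, since $u$ tends to $+\infty$ at the upper boundary of $\Omega$. It is $h$-uniform, since its differential is a convex combination of $du$ and $d\sigma$. It is equal to $u$ near $H$, and positive on $\{z>0\}$.

Let $s>0$, and consider a point where $\tau=s$ and $\sigma>s+2$. This point belongs to $\Omega$ and satisfies $u\leq s+1/2\leq\sigma-1$, hence $u=\tau=s$. Outside of a compact set, the closed hypersurface $\{\tau=s\}$ is thus contained in the complete hypersurface $\{u=s\}$. So it is complete.

The time reversed construction defines $\tau$ on $\{z\leq 0\}$, again with $\tau=u$ near $H$. We obtain a smooth $h$-uniform temporal function on $M$, with zero level $H$ and with complete levels. It is Cauchy because $h$ is complete.

\end{document}
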